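# Jacobian deformation ellipsoids of higher order: local Lyapunov exponents without integration

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Waldner and Klages proposed the symmetric Jacobian, restricted to the directions orthogonal to the flow, as a measure of the divergence of trajectories that needs no time integration. Two problems remain. (a) Its eigenvalues were only observed to lie near the local exponents of the integrated frame of Rateitschak and Klages (RK), and the difference cannot be reduced. (b) Its largest eigenvalue bounds the divergence but can overestimate it by any amount. Both problems are solved here for analytic flows on compact invariant sets, with equilibria allowed. A three-term recurrence builds an ellipsoid from the first $N$ derivatives of the vector field at one point. After rescaling, this ellipsoid agrees in every direction, up to constant factors, with the one obtained by integrating for a time $(2\delta/\pi)\ln(2N+1)$, where $\delta$ is the half-width of a strip of analyticity in complex time. For (a), its exponents converge to the RK exponents, with error $O(N^{-2\delta\gamma/\pi})$ for a uniform spectral gap $\gamma$. For (b), the same recurrence gives an explicit metric whose extreme exponent tends to the best possible bound. Matching lower bounds show that, in the worst case, no method using $N$ derivatives at a point has a better order of convergence for either problem.

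## 1. Introduction

### *1.1 Local exponents orthogonal to the flow*

Consider the flow $\varphi_t$ of

$$dx/dt=X(x),\qquad x\in\mathbb R^n,\tag{1}$$

with Jacobian $J=DX$ and symmetric part $S=\frac12(J+J^T)$. Waldner and Klages [1] call $S$ the Jacobian deformation ellipsoid. To separate divergence from acceleration, they restrict it to the space $X^\perp$ orthogonal to the flow. The eigenvalues $\beta_{\perp1}\ge\dots\ge\beta_{\perp n-1}$ of this submatrix are strictly local: they are found at $x$ without computing a trajectory.

The local exponents $\lambda_{Wi}$ that average to the Lyapunov exponents belong instead to the RK frame $W$ [2], which has to be integrated. For the Lorenz model, $\beta_{\perp1}$ and $\lambda_{W1}$ were found numerically to be close [1]. In general one has only $\lambda_{W1}\le\beta_{\perp1}$, and even the signs can differ.

After transients, the frame is a function of the point alone [3,4]. Is there a strictly local formula for this function, and how many derivatives does a given accuracy require?

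### *1.2 Earlier approaches*

The largest eigenvalue of $S$ in the normal directions occurs in Borg's stability criterion [5] and in the normal infinitesimal exponent of Haller and Sapsis [6]. The closest extension to higher order is by Nolan, Serra and Ross [7], who expand the Cauchy–Green tensor in powers of the integration time. Such a series generally has a finite radius of convergence, so it describes short times only. Blanchard and Sapsis obtained the asymptotic frame as a function of the point, analytically for slow–fast systems and otherwise by training neural networks on trajectory data [8].

Upper bounds can be sharpened by changing the metric. Nearly optimal metrics can be constructed from the integrated flow [9]. Convergent bounds also follow from polynomial optimisation [10], although, as far as we know, without a formula for the optimiser or a rate in its degree. Degree bounds are known for Lyapunov functions of stable equilibria [11].

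Our starting point is Poincaré's conformal map of a strip of complex time onto a disc [12]. It already shows that all derivatives at one point determine the whole trajectory. The resulting recurrence is that of the Meixner–Pollaczek polynomials. This recurrence, and a time range logarithmic in its order, are familiar from operator growth in Krylov space [13]. Sums of squares of orthogonal polynomials in a derivative occur in the theory of chromatic derivatives [14].

The new step is a two-sided estimate at finite order that is relative in every direction. It therefore retains the strongly contracted directions, which an absolute error bound would lose.

### *1.3 Comparison of the local methods*

Section 2 defines the ellipsoid of order $N$, and Section 3 recalls the integrated quantities. Four results are then derived.

1. The local ellipsoid is uniformly equivalent to an integrated one (Section 4).
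2. It yields the Lyapunov spectrum, the RK frame and the RK exponents, with explicit rates for the last two (Section 5).
3. An explicit local metric makes the extreme exponent asymptotically sharp (Section 6).
4. The rates in 2 and 3 are optimal in the worst case (Section 7).

| Method | Input | Approximation of RK exponents | Bound on divergence |
|---|---|---|---|
| Submatrix of $S$ [1] | first derivatives at $x$ | fixed error | not sharp |
| Taylor expansion [7] | $N$ derivatives at $x$ | short-time exponents only | – |
| Adapted metrics [9,10] | integration or optimisation | – | sharp in the limit |
| Order $N$ ellipsoid | $N$ derivatives at $x$ | convergent, optimal rate | sharp in the limit, optimal rate |

**Table 1.** Relations between the methods. The hypotheses for the rates are given in Results 2–4.

## 2. Constructing the ellipsoid at a local point $x$

### *2.1 The strip of analyticity*

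Let $X$ be real analytic near a compact invariant set $K$. Let $K^*$, assumed non-empty, be $K$ without its equilibria. Choose $\delta,B>0$ such that, for every $x\in K$,

$$t\mapsto J(\varphi_tx)\ \text{ is holomorphic, with } \|J\|\le B,\ \text{ for } |\operatorname{Im}t|<\delta.\tag{2}$$

Norms are Euclidean or Hermitian.

Such constants always exist. The field extends holomorphically to the points of $\mathbb C^n$ within some distance $\varrho$ of $K$, with bounds $|X|\le V$ and $\|J\|\le B$. Solutions starting in $K$ stay in this set for complex times $|t|<\varrho/V$. These discs, centred at all real times, fill a strip.

Fix

$$a=\frac{2\delta}{\pi},\qquad s\ge B+\frac1{2a},\qquad T_N=a\ln(2N+1).\tag{3}$$

Any admissible pair $\delta,B$ may be used. A larger $\delta$ gives better rates.

### *2.2 The recurrence*

For a matrix field $Y$, put $\mathcal LY=JY-(X\cdot\nabla)Y$. Starting from $M_{-1}=0$ and $M_0=I$, define

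$$(k+1)M_{k+1}=2a(\mathcal L+s)M_k+kM_{k-1}.\tag{4}$$

The *deformation ellipsoid of order* $N\ge1$ is the positive definite matrix

$$G_N(x)=\sum_{k=0}^N M_k(x)M_k(x)^T.\tag{5}$$

It contains only derivatives of $X$ at $x$ up to order $N$. If $X$ is a polynomial of degree $d$, then $G_N$ is a polynomial of degree at most $2N(d-1)$.

### *2.3 The orthogonal submatrix*

For $x\in K^*$, restrict the quadratic form $G_N$ to $X(x)^\perp$. Let $g_1\ge\dots\ge g_{n-1}$ be its eigenvalues and $b_1,\dots,b_{n-1}$ orthonormal eigenvectors, chosen measurably in $x$. Define

$$\lambda_i^N=(b_i,Sb_i),\qquad \ell_i^N=\frac{\ln g_i}{2T_N}-s,\qquad P_j^N=\sum_{i\le j}b_ib_i^T.\tag{6}$$

These will approximate the local exponents, the global exponents and the frame, respectively.

At the lowest order,

$$G_1=(1+4a^2s^2)I+8a^2s\left(S+\frac{JJ^T}{2s}\right).$$

Thus $\lambda_i^1\to\beta_{\perp i}$ as $s\to\infty$, and the exponents of [1] are a limit of the first member of the sequence.

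## 3. Exponents obtained by integration

### *3.1 The integrated ellipsoid*

Put $A_t(x)=D\varphi_t(\varphi_{-t}x)$. An infinitesimal sphere released a time $t$ earlier arrives at $x$ as the ellipsoid with matrix $A_tA_t^T$. We have

$$\partial_tA_t=A_t\,J(\varphi_{-t}x)=\mathcal LA_t.\tag{7}$$

The first equality follows from $A_t=(D\varphi_{-t})^{-1}$. Being a linear equation, it extends $A_t$ holomorphically to the strip (2). The second follows by differentiating

$$A_{t+t'}(\varphi_{t'}x)=D\varphi_{t'}(x)A_t(x)$$

at $t'=0$. This identity persists for complex $t$. It also shows that differentiation along trajectories commutes with the series expansions below.

Since $A_t$ maps flow direction to flow direction, $A_t^T$ maps $X(x)^\perp$ onto $X(\varphi_{-t}x)^\perp$. This restriction is the transpose of the linear Poincaré map, which propagates a normal vector and removes its component along the flow, as the RK procedure does. The transpose needs no projection, so no division by $|X|$ occurs near equilibria.

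Denote the singular values of the restriction by $\sigma_1(t,x)\ge\dots\ge\sigma_{n-1}(t,x)$. For $t\ge0$ they lie between $e^{-Bt}$ and $e^{Bt}$.

### *3.2 The RK frame*

For a $j$-dimensional space $E_j(x)\subset X(x)^\perp$, let $P_j$ be the orthogonal projector onto it, and put

$$\nu_j(t,x)=\max\{|A_t^Tp|:\ |p|=1,\ p\perp X(x),\ p\perp E_j(x)\}.$$

Let $\mu$ be an ergodic invariant probability measure on $K^*$. We use Oseledec's theorem for the linear Poincaré maps and their transposes [3,15] in the following form. There are exponents $\Lambda_1\ge\dots\ge\Lambda_{n-1}$, which are the Lyapunov exponents with the zero of the flow direction removed. If $\Lambda_j>\Lambda_{j+1}$, let $E_j(x)$ be the invariant space of the $j$ largest ones. Then, for $\mu$-almost every $x$,

$$\lim_{t\to\infty}\frac{\ln\sigma_i(t,x)}t=\Lambda_i,\qquad \lim_{t\to\infty}\frac{\ln\nu_j(t,x)}t=\Lambda_{j+1}.\tag{8}$$

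From almost any starting frame, the span of the first $j$ normal RK vectors $w_i$ converges to $E_j$ [4]. The limiting local exponents $\lambda_{Wi}=(w_i,Sw_i)$ therefore satisfy

$$\sum_{i\le j}\lambda_{Wi}=\operatorname{tr}(P_jS),\qquad \int\operatorname{tr}(P_jS)\,d\mu=\sum_{i\le j}\Lambda_i.\tag{9}$$

We say that there is a *uniform gap* $(\gamma,D)$ at index $j$ if an invariant family $E_j$ exists on all of $K^*$ with

$$\nu_j(t,x)\le De^{-\gamma t}\sigma_j(t,x)\qquad(t\ge0),\tag{10}$$

where $\gamma>0$. This is a form of dominated splitting.

## 4. Comparing the local and the integrated ellipsoid

### *4.1 Mapping the strip onto a disc*

The map $t(z)=a\ln\frac{1+z}{1-z}$, with inverse $z=\tanh(t/2a)$, takes the unit disc onto the strip (2). Put

$$F(z)=(1-z^2)^{-1/2}e^{st(z)}A_{t(z)}.$$

By (7), $(1-z^2)F'=zF+2a(\mathcal L+s)F$, and $F(0)=I$. Comparing coefficients gives (4). Hence

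$$F(z)=\sum_{k\ge0}M_kz^k.\tag{11}$$

Fix $x\in K$ and a real vector $p\ne0$. For real $t$, let $y(t)=e^{st}|A_t^Tp|$. Then (7) gives

$$s-B\le(\ln y)'\le s+B.\tag{12}$$

We treat together the two holomorphic functions

$$v(t)=e^{st}A_t^Tp\qquad\text{and}\qquad v(t)=B^{-1}e^{st}(\mathcal LA_t)^Tp.\tag{13}$$

By (2), (7) and Gronwall's inequality on vertical segments, both obey $|v(t)|\le e^{B\delta}y(\operatorname{Re}t)$. Write

$$(1-z^2)^{-1/2}v(t(z))=\sum_kc_kz^k.$$

By (11), $c_k=M_k^Tp$ in the first case and $c_k=B^{-1}(\mathcal LM_k)^Tp$ in the second.

### *4.2 The upper estimate*

Let $r=N/(N+1)$, so that $t(r)=T_N$. On the circle $|z|=r$,

$$\operatorname{Re}t(z)=T_N+a\ln q,\qquad q=\frac{|1+z|}{|1-z|}\,\frac{1-r}{1+r}\le1.$$

Since $2a(s-B)\ge1$, eq. (12) gives $y(\operatorname{Re}t)^2\le q\,y(T_N)^2$. Moreover,

$$\frac q{|1-z^2|}=\frac{1-r}{1+r}\,\frac1{|1-z|^2},$$

and the mean of $|1-z|^{-2}$ over the circle is $(1-r^2)^{-1}$. Parseval's identity yields

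$$\sum_{k\ge0}|c_k|^2r^{2k}\le\frac{e^{2B\delta}\,y(T_N)^2}{(1+r)^2}.\tag{14}$$

Using $r^{-N}\le e$ and $1+r\ge3/2$, we obtain

$$\Big(\sum_{k\le N}|c_k|^2\Big)^{1/2}\le2e^{B\delta}y(T_N).\tag{15}$$

### *4.3 The relative error of truncation*

For $0<t<T_N$, write $z=\tanh(t/2a)=r^{1+m}$ with $m>0$. With $\theta=-\frac12\ln r$, we have $e^{T_N/a}=\coth\theta$ and $e^{t/a}=\coth((1+m)\theta)$. Concavity of $\tanh$, followed by (12), gives

$$T_N-t\le a\ln(1+m),\qquad y(T_N)\le(1+m)^\kappa y(t),\tag{16}$$

where $\kappa=a(s+B)$. By the Cauchy–Schwarz inequality and (14),

$$\sqrt{1-z^2}\,\Big|\sum_{k>N}c_kz^k\Big|\le r^{m(N+1)}\left(\frac{1-r^{2+2m}}{1-r^{2m}}\right)^{1/2}\frac{e^{B\delta}y(T_N)}{1+r}.$$

For $m\ge1$, the fraction in parentheses is at most $2$. Also $r^{N+1}\le1/e$ and $1+r>\sqrt2$. The right side is therefore at most $e^{B\delta-m}(1+m)^\kappa y(t)$.

Given $0<\varepsilon<1$, let $m_\varepsilon\ge1$ be the smallest number such that $e^{B\delta-m}(1+m)^\kappa\le\varepsilon$ for all $m\ge m_\varepsilon$. Put $\tau_\varepsilon=a\ln(1+m_\varepsilon)$. This time does not depend on $N$, and it is $O(\ln\ln(1/\varepsilon))$ as $\varepsilon\to0$.

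By (16), $t\le T_N-\tau_\varepsilon$ implies $m\ge m_\varepsilon$. Consequently,

$$\Big|v(t)-\sqrt{1-z^2}\sum_{k\le N}c_kz^k\Big|\le\varepsilon\,y(t)\qquad(0\le t\le T_N-\tau_\varepsilon).\tag{17}$$

At $t=0$ the left side vanishes for every $N$.

### *4.4 The lower estimate*

Take the first function in (13), for which $|v|=y$ at real times. Choose $\varepsilon=1/2$ and $t=\max(0,T_N-\tau_{1/2})$. The Cauchy–Schwarz inequality, (17) and (12) give

$$\Big(\sum_{k\le N}|c_k|^2\Big)^{1/2}\ge\sqrt{1-z^2}\,\Big|\sum_{k\le N}c_kz^k\Big|\ge\tfrac12y(t)\ge\tfrac12e^{-(s+B)\tau_{1/2}}y(T_N).$$

The sum of squares on the left equals $(p,G_Np)$. Together with (15), this proves the central estimate.

**Result 1.** *For all $x\in K$, $N\ge1$ and $p\in\mathbb R^n$,*

$$c_-\,|A_{T_N}^Tp|\ \le\ e^{-sT_N}(p,G_Np)^{1/2}\ \le\ c_+\,|A_{T_N}^Tp|.\tag{18}$$

*The constants $c_-=\frac12e^{-(s+B)\tau_{1/2}}$ and $c_+=2e^{B\delta}$ depend only on $\delta$, $B$ and $s$.*

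The derivation uses (2) only for $|\operatorname{Re}t|\le T_N$. Hence (18) also holds on transient trajectories that stay in a fixed compact set for $|t|\le T_N$.

## 5. Comparing local directions and exponents with the RK frame

Restrict (18) to $X^\perp$. The min–max principle gives

$$c_-\sigma_i(T_N,x)\le e^{-sT_N}\sqrt{g_i}\le c_+\sigma_i(T_N,x).\tag{19}$$

Thus $\ell_i^N$ differs from the finite-time exponent $T_N^{-1}\ln\sigma_i(T_N,x)$ by $O(1/T_N)$, uniformly on $K^*$.

Next, let $p$ be a unit vector orthogonal to $X$ and to $E_j$. Then

$$g_j\,|P_j^Np|^2\le(p,G_Np)\le c_+^2e^{2sT_N}\nu_j(T_N,x)^2.$$

Orthogonal projectors of equal rank satisfy $\|P_j^N-P_j\|=\|P_j^N(I-P_j)\|$, since both sides equal the sine of the largest principal angle. With (19), this gives

$$\|P_j^N-P_j\|\le\frac{c_+}{c_-}\,\frac{\nu_j(T_N,x)}{\sigma_j(T_N,x)}.\tag{20}$$

By (6) and (9), the error of the local exponents obeys

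$$\Delta_j^N:=\Big|\sum_{i\le j}(\lambda_i^N-\lambda_{Wi})\Big|=\big|\operatorname{tr}\big((P_j^N-P_j)S\big)\big|\le nB\,\|P_j^N-P_j\|.\tag{21}$$

Inserting (8) or (10) into (19)–(21) solves problem (a).

**Result 2.**

*(i) Let $\mu$ be any ergodic probability measure on $K^*$. For $\mu$-almost every $x$, $\ell_i^N(x)\to\Lambda_i$ for all $i$. If $\Lambda_j>\Lambda_{j+1}$, both $\|P_j^N-P_j\|$ and $\Delta_j^N$ are at most*

$$N^{-(2\delta/\pi)(\Lambda_j-\Lambda_{j+1})+o(1)}.$$

*(ii) With a uniform gap $(\gamma,D)$ at index $j$, for all $x\in K^*$ and $N\ge1$,*

$$\frac{\Delta_j^N}{nB}\le\|P_j^N-P_j\|\le\frac{c_+}{c_-}\,D\,(2N+1)^{-2\delta\gamma/\pi}.\tag{22}$$

For $j=n-1$ the error is zero. If the spectrum is simple, taking differences therefore shows that each RK exponent and each RK axis is recovered separately. By bounded convergence, the $\mu$-averages of the $\lambda_i^N$ then tend to $\Lambda_i$.

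Because (22) is uniform, it also bounds the error of averages over any time interval, such as the intervals between Poincaré points used in [1]. Omitting the restriction to $X^\perp$ gives the same statements for the unconstrained Oseledec frame.

## 6. Sharpening the extreme local exponent

### *6.1 The extreme exponent in a general metric*

Let $H$ be a continuous positive definite matrix field on $K$, continuously differentiable along trajectories. It plays the role of an inverse metric. Define

$$\beta_H(x)=\max_{0\ne p\perp X(x)}\frac{\big(p,[JH+HJ^T-(X\cdot\nabla)H]\,p\big)}{2(p,Hp)}.\tag{23}$$

For $H=I$ this is $\beta_{\perp1}$. The quantity to be bounded is

$$\Lambda_{\max}=\lim_{T\to\infty}\Lambda(T),\qquad \Lambda(T)=\sup_{x\in K^*}\frac{\ln\sigma_1(T,x)}T.$$

The limit exists because $T\Lambda(T)$ is subadditive, and $|\Lambda(T)|\le B$.

Let $u(t)=A_t^Tp$ with $p\perp X(x)$. By (7), the logarithmic derivative of $(u,H(\varphi_{-t}x)u)$ is at most $2\beta_H(\varphi_{-t}x)$. Since $H$ and $H^{-1}$ are bounded, every such $H$ gives

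$$\Lambda_{\max}\le\sup_{K^*}\beta_H.\tag{24}$$

### *6.2 An explicit local metric*

We take the usual finite-time Lyapunov norm and replace $A_t$ by the truncated series (11). Let $0<\varepsilon\le1/4$, suppose that $T=T_N-\tau_\varepsilon>0$, and let $\Lambda(T)\le\Lambda\le B$. Put

$$\tilde A_t=e^{-st}\operatorname{sech}(t/2a)\sum_{k\le N}M_k\tanh^k(t/2a),$$

$$H_N=\int_0^Te^{-2\Lambda t}\tilde A_t\tilde A_t^T\,dt=\sum_{k,l\le N}\alpha_{k+l}\,M_kM_l^T.\tag{25}$$

The coefficients

$$\alpha_k=\int_0^Te^{-2(\Lambda+s)t}\tanh^k(t/2a)\operatorname{sech}^2(t/2a)\,dt$$

are numbers independent of $x$. Hence $H_N$ is strictly local of order $N$ and obeys the same degree bound as $G_N$.

For $p\ne0$, write $u=A_t^Tp$, $\tilde u=\tilde A_t^Tp$ and $\hat u=(\mathcal L\tilde A_t)^Tp$. Applied to both functions (13), eq. (17) gives

$$|\tilde u-u|\le\varepsilon|u|,\qquad|\hat u-u'|\le\varepsilon B|u|\qquad(0\le t\le T).\tag{26}$$

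In particular, $H_N$ is positive definite.

Now let $p\perp X(x)$. Half the numerator of (23), minus $\Lambda(p,H_Np)$, equals

$$\int_0^Te^{-2\Lambda t}(\tilde u,\hat u-\Lambda\tilde u)\,dt.\tag{27}$$

The corresponding integral without truncation is

$$\int_0^Te^{-2\Lambda t}(u,u'-\Lambda u)\,dt=\tfrac12\big(e^{-2\Lambda T}|u(T)|^2-|p|^2\big)\le0,$$

because $\Lambda\ge\Lambda(T)$. By (26), $|u'|\le B|u|$ and $|\Lambda|\le B$, the two scalar products differ by at most

$$2B\varepsilon(2+\varepsilon)|u|^2\le\frac{2B\varepsilon(2+\varepsilon)}{(1-\varepsilon)^2}|\tilde u|^2\le8B\varepsilon|\tilde u|^2.$$

Thus (27) is at most $8B\varepsilon(p,H_Np)$. Finally, the choice $\varepsilon=1/N$ gives $T/T_N\to1$. This solves problem (b).

**Result 3.** *The metric (25) satisfies*

$$\Lambda_{\max}\le\sup_{K^*}\beta_{H_N}\le\Lambda+8B\varepsilon.$$

*With $\varepsilon=1/N$ and $\Lambda=\Lambda(T)$, the supremum tends to $\Lambda_{\max}$. Suppose also that*

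$$\sigma_1(t,x)\le De^{\Lambda_0t}\qquad(x\in K^*,\ t\ge0)\tag{28}$$

*with $D>1$. Then the choice $\Lambda=\min(B,\Lambda_0+T^{-1}\ln D)$ gives*

$$\sup_{K^*}\beta_{H_N}\le\Lambda_0+(1+o(1))\frac{\ln D}{T_N}.\tag{29}$$

The number $\Lambda(T)$ need not be known. By (24), every $\Lambda\in[-B,B]$ gives a valid bound, so one can minimise over this single parameter.

In particular, $\Lambda_{\max}<0$ holds if and only if $\sup\beta_{H_N}<0$ for some $N$ and $\Lambda$. The corresponding condition on $\beta_{\perp1}$ is only sufficient.

## 7. Can any local method converge faster?

A *local rule of order* $N$ is any function of $x$ and of the derivatives of $X$ at $x$ up to order $N$. It may depend on $N$ and on the constants in (2), (10) and (28), and it need not be continuous. As is usual in optimal recovery, we construct pairs of systems that such a rule cannot distinguish.

### *7.1 A family of periodic orbits*

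For $\omega>0$ and a polynomial $2\times2$ matrix $C$, consider in $\mathbb R^3$

$$X=\omega(-x_2,x_1,0)+Y_1\,(x_1,x_2,0)+Y_2\,(0,0,1),\qquad \binom{Y_1}{Y_2}=C(x_2)\binom{\frac12(x_1^2+x_2^2-1)}{x_3}.\tag{30}$$

Let $K$ be the periodic orbit $x(t)=(\cos\omega t,\sin\omega t,0)$. Let $U$ be the matrix with columns $x(t)$ and $e_3=(0,0,1)$, and let $R$ generate rotations about $e_3$. On $K$,

$$J=\omega R+UCU^T,\qquad U'=\omega RU.$$

Normal vectors $U\eta$ therefore stay normal and evolve by $\eta'=C(\sin\omega t)\eta$. On the strip,

$$\|J\|\le\omega+\cosh(2\omega\delta)\,\sup\|C(\sin\omega t)\|.\tag{31}$$

A constant triangular $C$, with negative diagonal and a large off-diagonal entry, already gives a stable cycle with arbitrarily large $\beta_{\perp1}$.

### *7.2 A perturbation invisible at order $N$*

Put $a_\omega=a\sinh(\omega\delta)/(\omega\delta)$. For $t$ in the strip, $\xi=\sin\omega t$ lies in the rectangle

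$$|\operatorname{Re}\xi|\le\cosh\omega\delta,\qquad|\operatorname{Im}\xi|\le\pi\omega a_\omega/2.$$

The function $\tanh(\xi/(2\omega a_\omega))$ is holomorphic near this rectangle and has modulus at most $1$ on it. By Runge's theorem it is a uniform limit of polynomials there. After symmetrising and rescaling, these can be taken real, odd and of modulus at most $1$.

Let $h$ be the $2N$-th power of such a polynomial. Then $h$ is even, non-negative on the real axis, bounded by $1$ on the rectangle, and divisible by $\xi^{2N}$. Since

$$\tanh^{2N}(T_N/2a)=\Big(\frac N{N+1}\Big)^{2N}>e^{-2}>\frac18,$$

a sufficiently close approximation also gives

$$h(\xi)\ge\tfrac18\qquad\text{for real }\xi\text{ with }\ \omega a_\omega T_N/a\le|\xi|\le1.\tag{32}$$

Adding a multiple of $h$ to $C$ changes no derivative of $X$ up to order $N$ at the points $(\pm1,0,0)$.

### *7.3 The RK exponent*

Given $\gamma>0$, $B>\gamma/2$ and $D>1$, take $0<\chi\le1$ and

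$$C=Q\begin{pmatrix}\gamma/2&0\\ \chi\gamma h&-\gamma/2\end{pmatrix}Q^{-1},\qquad Q=\begin{pmatrix}1&\chi\\0&1\end{pmatrix}.$$

We compare this system with the one in which $h$ is replaced by $0$. A fundamental matrix is

$$Q\begin{pmatrix}1&0\\ \zeta(t)&1\end{pmatrix}\begin{pmatrix}e^{\gamma t/2}&0\\0&e^{-\gamma t/2}\end{pmatrix},\qquad \zeta(t)=\chi\gamma\int_0^\infty e^{-\gamma t'}h\big(\sin\omega(t-t')\big)\,dt'.$$

Here $\zeta$ is periodic, $0\le\zeta\le\chi$, and $\zeta'=\gamma(\chi h-\zeta)$. The space $E_1$ is spanned by $\eta=(1+\chi\zeta,\zeta)$.

The first two factors of the fundamental matrix are $I+O(\chi)$. Hence (10) holds with constant $1+O(\chi)$. Also $\|C\|\le\gamma/2+O(\chi)$ on the strip. By (31), we can fix $\chi$, independently of $N$, so that both systems satisfy (2) and (10) with the given $B$ and $D$ for all small $\omega$.

As $\omega\to0$, we have $a_\omega\to a$ and $\sin(\omega t')/\omega\to t'$. For $\omega$ small enough, depending on $N$, (32) therefore applies throughout $T_N+1/\gamma\le t'\le T_N+2/\gamma$. This gives

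$$\zeta(0)\ge\frac\chi8(e^{-1}-e^{-2})e^{-\gamma T_N}\ge\frac\chi{40}e^{-\gamma T_N}.$$

At $t=0$ we have $\zeta'=-\gamma\zeta$. The logarithmic growth rate of the first column is then

$$\lambda_{W1}=\frac\gamma2-\gamma\zeta\,\frac{\chi(1+\chi\zeta)+\zeta}{(1+\chi\zeta)^2+\zeta^2}\le\frac\gamma2-\frac{\gamma\chi^2}{200}e^{-\gamma T_N}.$$

For the comparison system, $\lambda_{W1}=\gamma/2$. The sine of the angle between the two spaces $E_1$ is at least $\zeta(0)/\sqrt5$. A local rule returns the same answer for both systems at $(1,0,0)$, so for one of them it errs by at least half the difference.

### *7.4 The extreme exponent*

Given $|\Lambda_0|<B$ and $D>1$, take $\omega=1/(3T_N)$ and $C=f_\pm I$, where

$$f_\pm(\xi)=\Lambda_0\pm\tfrac12(\ln D)\,\omega\,\xi\,h(\xi).$$

Let $\Gamma=\int_0^\pi\sin\theta\,h(\sin\theta)\,d\theta\le2$. Along the orbit, $f_\pm-\Lambda_0$ has a constant sign on each half-period. Its integrals over successive half-periods alternate between $\frac12\Gamma\ln D$ and $-\frac12\Gamma\ln D$. Thus (28) holds and $\Lambda_{\max}=\Lambda_0$.

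For large $N$, (31) gives (2), and $a_\omega\le3a/2$. Then (32) applies whenever $\sin\theta\ge1/2$, so $\Gamma\ge\sqrt3/8>1/5$.

Suppose that a local rule of order $N$ supplies a metric $H$ for each of the two systems. Choosing $p=e_3$ in (23) gives

$$\beta_H\ge f_\pm-\tfrac12\frac d{dt}\ln H_{33}.$$

Integrate over $[0,\pi/\omega]$ for the plus system and over $[\pi/\omega,2\pi/\omega]$ for the minus system, and add. The two metrics agree at $(\pm1,0,0)$, so the logarithmic terms cancel. The sum is at least $2\pi\Lambda_0/\omega+\Gamma\ln D$. For one of the systems, therefore,

$$\sup\beta_H\ge\Lambda_0+\frac{\omega\Gamma\ln D}{2\pi}\ge\Lambda_0+\frac{\ln D}{30\pi T_N}.$$

We have proved the following.

**Result 4.** *Fix $\delta>0$ and $D>1$, and consider periodic orbits of polynomial fields in $\mathbb R^3$ that satisfy (2).*

*(i) Let $B>\gamma/2>0$. There is $c>0$ such that, for every $N\ge1$, every local rule of order $N$ misses $\lambda_{W1}$ by at least*

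$$c\,(2N+1)^{-2\delta\gamma/\pi}$$

*at some point of some orbit with uniform gap $(\gamma,D)$. The same holds for the axis $w_1$.*

*(ii) Let $|\Lambda_0|<B$. For large $N$, every local rule of order $N$ for the metric $H$ gives*

$$\sup\beta_H\ge\Lambda_0+\frac{\ln D}{100\,T_N}$$

*on some orbit that satisfies (28) with $\Lambda_{\max}=\Lambda_0$.*

Thus (22) and (29) are optimal up to constant factors. In particular, the number $2/\pi$ in the exponent of (22) cannot be increased.

Analyticity cannot be replaced by smoothness. With $h(\xi)=e^{-1/\xi^2}$ in Section 7.3, all derivatives of the two fields agree at $(1,0,0)$, while their RK exponents differ.

## 8. Applying the results to Lorenz chaos

### *8.1 Arbitrary parameters*

The Lorenz field is quadratic, so $G_N$ and $H_N$ have degree at most $2N$. For positive parameters, Results 1, 2(i) and 3 apply to the whole global attractor.

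At the parameters $(16,40,4)$ of [1], we have $\Lambda_1+\Lambda_2=\operatorname{tr}J=-21$. Every ergodic measure on $K^*$ with $\Lambda_1\ge0$ therefore has a gap of at least $21$. Both RK exponents are recovered almost everywhere with error at most $N^{-42\delta/\pi+o(1)}$.

### *8.2 The classical attractor*

At the parameters $(10,28,8/3)$, the Lorenz attractor $K$ is singular hyperbolic [16]. We use the following part of this statement. There is a continuous invariant splitting $E^s\oplus E^{cu}$, of dimensions one and two, with $E^s$ uniformly contracted and, for some $C_0,\gamma>0$,

$$\|D\varphi_t|_{E^s}\|\le C_0e^{-\gamma t}\min_{u\in E^{cu},\,|u|=1}|D\varphi_tu|\qquad(t\ge0).\tag{33}$$

The $E^s$-component of $X$ is bounded and invariant, so contraction forces it to vanish. Put $E_1=E^{cu}\cap X^\perp$.

A vector $p$ orthogonal to $X$ and $E_1$ is orthogonal to $E^{cu}$. Hence $(p,A_tu)$ depends only on the $E^s$-component of $u$. The angle of the splitting is bounded below, so $\nu_1\le C_1\|A_t|_{E^s}\|$ for a constant $C_1$.

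By the min–max principle, $\sigma_1$ is at least the middle singular value of $A_t$. That value is in turn at least the minimal expansion of $A_t$ on $E^{cu}$. Thus (33) implies (10).

Consequently, (22) holds with one constant at every point of the attractor other than the equilibrium, however close to the equilibrium the point lies.

## 9. Conclusions

The numerical closeness of strictly local and integrated exponents found in [1] has been replaced by a convergent sequence of local formulas. For analytic flows, the recurrence (4) recovers the Lyapunov spectrum from derivatives at a single typical point. It recovers the RK frame and its local exponents to the extent that spectral gaps define them. It also gives an explicit metric in which the extreme local exponent becomes sharp.

The optimality in Result 4 concerns classes of systems with given constants. It does not exclude faster convergence for one particular field. Nor is the recurrence claimed to be cheaper than integrating a trajectory, and its numerical conditioning has not been studied. Its advantage is an explicit formula on phase space with a proved error.
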